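\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{The multilinear Kunze--Stein phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all Lebesgue exponents for which the Brascamp--Lieb form attached to a finite graph is bounded on a noncompact connected semisimple Lie group with finite center. The answer, which includes every endpoint, does not depend on the group, and for the triangle it reduces to the Kunze--Stein phenomenon. We deduce sharp convergence criteria for spin networks and Feynman integrals in every rank.
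\end{abstract}

\maketitle

\section{Introduction}

Kunze--Stein \cite{KS} discovered for $SL(2,\R)$, and Cowling \cite{Cow} proved for every connected semisimple Lie group with finite center, that convolution satisfies
\begin{equation}\label{E:KS}
\|f*h\|_2\le C_p\|f\|_p\|h\|_2,\qquad 1\le p<2.
\end{equation}
On $\R^d$ this holds only for $p=1$. The Euclidean convolution inequality of Young is one member of the family of Brascamp--Lieb inequalities, whose exponents were determined in \cite{Barthe,BCCT1,BCCT2}, so one may ask for the multilinear theory to which \eqref{E:KS} belongs. Convolution is the form attached to a triangle. In this article we give the exact range of exponents for the form attached to an arbitrary finite graph.

To be precise, let $G$ be a second countable, unimodular, locally compact group. Let $\Gamma=(V,E)$ be a finite graph without loops, in which parallel edges are allowed and each edge $e$ is oriented from $e^-$ to $e^+$. For $g=(g_v)\in G^V$ put $g_e:=g_{e^-}^{-1}g_{e^+}$. Fix $o\in V$, set $g_o=1$, and define
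\begin{equation}\label{E:form}
\Lambda(f):=\int_{G^{V\setminus\{o\}}}\ \prod_{e\in E}f_e(g_e)\ \prod_{v\ne o}dg_v .
\end{equation}
We ask for which exponents
\begin{equation}\label{E:ineq}
\Lambda(f)\lesssim\prod_{e\in E}\|f_e\|_{L^{p_e}(G)}
\end{equation}
holds for all nonnegative Borel functions $f_e$. An edge with $p_e=\infty$ may be deleted, so we take $0<p_e<\infty$ and call $c_e:=1/p_e$ the \emph{weight} of $e$. The orientations play no role, since $\check f(x):=f(x^{-1})$ has the same norms as $f$.

For $S\subseteq V$, let $E[S]$ be the set of edges with both ends in $S$, and $\delta S$ the set of edges with exactly one end in $S$. When $\emptyset\ne S\ne V$ we call $\delta S$ a \emph{cut}. The weight $c(E')$ of a set of edges is the sum of the weights of its members. Section~\ref{S:nec} contains the proof of the following.

\begin{theorem}\label{T:nec}
Let $G$ be a noncompact connected semisimple Lie group with finite center. If \eqref{E:ineq} holds, then
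\begin{gather}
\tag{A}\label{A} c(E[S])\le |S|-1\quad\text{for every nonempty } S\subseteq V;\\
\tag{B}\label{B} \text{every cut has weight at least } 1;\\
\tag{C}\label{C} \text{no edge belongs to two different cuts of weight } 1.
\end{gather}
\end{theorem}

Our main result is the converse, for which we need nothing about the group beyond \eqref{E:KS}.

\begin{theorem}\label{T:main}
Let $G$ be a second countable, unimodular, locally compact group on which \eqref{E:KS} holds. If the weights satisfy \eqref{A}, \eqref{B} and \eqref{C}, then \eqref{E:ineq} holds.
\end{theorem}

Thus the three conditions characterize \eqref{E:ineq} on the groups of Theorem~\ref{T:nec}, whatever their rank. Theorem~\ref{T:main} also applies to the groups of tree automorphisms for which Nebbia \cite{Nebbia} proved \eqref{E:KS}. On $\R^d$, by comparison, the conditions are \eqref{A} and the scaling identity $c(E)=|V|-1$. We do not consider functions of three or more vertices, or more general words than $g_x^{-1}g_y$.

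\subsection*{Prior results}
Brascamp--Lieb inequalities for homomorphisms have been studied on locally compact abelian groups by Bennett--Jeong \cite{BJ} and on compact and homogeneous Lie groups by Cowling--Li--Liang \cite{CLL}. The maps $g\mapsto g_e$ are not homomorphisms when $G$ is nonabelian. For the triangle, the positive results follow from \eqref{E:KS} by duality and interpolation, and cycles can be treated by iteration. Condition \eqref{C} then says that $L^p(G)$ is not a convolution algebra for $1<p\le2$, which is a case of Saeki's theorem \cite{Saeki}. The Lorentz space refinements of Cowling \cite{Cow2} and Ionescu \cite{Ion} also concern the triangle.

The closest work known to us on general graphs comes from mathematical physics. Baez--Barrett \cite{BB} studied \eqref{E:form} for $G=SL(2,\mathbb C)$, with each $f_e$ a tempered spherical function. They proved convergence for a class of graphs by integrating out one vertex at a time, and conjectured convergence for all $3$-edge-connected graphs. Kami\'nski \cite{Kam} proved this conjecture, together with an extension to some other matrix coefficients of $SL(2,\mathbb C)$. Proposition~\ref{P:spin} below gives the same conclusion in every rank, for all tempered representations and all vectors. We have not found the problem of characterizing \eqref{E:ineq} stated for general graphs, and we know of no earlier solution even for $SL(2,\R)$.

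\subsection*{Outline}
Section~\ref{S:ex} works out some examples and two applications. Theorem~\ref{T:nec} is proved in Section~\ref{S:nec} and Theorem~\ref{T:main} in Section~\ref{S:suf}. The latter proof is an induction on $|V|$. When some set of vertices carries enough weight, we slice along it, as Bennett--Carbery--Christ--Tao \cite{BCCT2} do along a critical subspace. Otherwise we integrate out one vertex, using H\"older's inequality to reduce to convolutions of pairs of edges. A theorem of Lov\'asz \cite{Lov} on edge connectivity tells us which pairs to use.

\subsection*{Notation}
Constants implicit in $\lesssim$ and $\asymp$ may depend on $G$, on the graph and on the exponents. The Haar measure of $A\subseteq G$ is $|A|$, and $0^0=1$. If $\Phi\ge0$ is a function on $G^V$ that is invariant under simultaneous left translation, $\int_{[V]}\Phi$ denotes its integral with one variable set equal to $1$. By unimodularity, it does not matter which variable this is.

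Given a partition $\PP$ of $V$, choose a vertex $o_S$ in each part $S$, and for $v\in S$ write $g_v=u_Sh_v$ with $h_{o_S}=1$. Left invariance gives the slicing formula
\begin{equation}\label{E:slice}
\int_{[V]}\Phi(g)\,dg=\int_{\prod_{S\in\PP}[S]}\Big(\int_{[\PP]}\Phi(g)\,du\Big)\,dh .
\end{equation}
Let $\Gamma/\PP$ be the graph on $\PP$ formed by the edges that join different parts. For these edges $g_e=h_{e^-}^{-1}u_eh_{e^+}$, and for the others $g_e=h_e$. Every cut of $\Gamma/\PP$ is a cut of $\Gamma$, so $\Gamma/\PP$ inherits \eqref{B} and \eqref{C}.

We call a cut of weight $1$ \emph{tight}, and also a set $S$ for which $\delta S$ is tight. We will use the elementary inequality
\begin{equation}\label{E:submod}
c(\delta(S\cap T))+c(\delta(S\cup T))\le c(\delta S)+c(\delta T).
\end{equation}

\section{Examples}\label{S:ex}

In this section $G$ is as in Theorem~\ref{T:nec}, and $K$ is a maximal compact subgroup. The structure theory that we use here and in Section~\ref{S:nec} can be found in \cite[Chapters 2 and 4]{GV}.

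\begin{exmp}
For the triangle, \eqref{A} says that $c_i\le1$ and $c_1+c_2+c_3\le2$. Condition \eqref{B} says that $c_i+c_j\ge1$ for $i\ne j$, and \eqref{C} allows equality for at most one pair. Young's inequality is the face $c_1+c_2+c_3=2$, and \eqref{E:KS} is the segment $(c,\frac12,\frac12)$ with $\frac12<c\le1$.
\end{exmp}

\begin{exmp}
Let $\Gamma$ be the complete graph on $n\ge3$ vertices, with all exponents equal to $p$. On $\R^d$, inequality \eqref{E:ineq} holds only for $p=n/2$. On $G$ it holds exactly when $n/2\le p<n-1$. At $p=n-1$ every vertex is a tight set, and \eqref{C} fails.

On the other hand, \eqref{E:ineq} holds for the complete bipartite graph $K_{2,3}$ with all exponents equal to $2$. There are three tight cuts, one around each vertex of degree two, and they are disjoint.
\end{exmp}

\begin{exmp}
A spin network is an integral \eqref{E:form} in which the $f_e$ are matrix coefficients. Recall that a unitary representation is tempered if it is weakly contained in the regular representation.

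\begin{prop}\label{P:spin}
The inequality
\[
\int_{[V]}\prod_{e}|\langle\pi_e(g_e)\xi_e,\eta_e\rangle|\lesssim\prod_e\|\xi_e\|\,\|\eta_e\|
\]
holds for all tempered representations $\pi_e$ of $G$ and all vectors $\xi_e,\eta_e$ if and only if every cut of $\Gamma$ has at least three edges.
\end{prop}

\begin{proof}
If $\pi$ is tempered, \eqref{E:KS} gives $\|\pi(f)\|\lesssim\|f\|_{5/3}$ for $f\in C_c(G)$. By duality, a coefficient formed from unit vectors has $L^{5/2}$ norm $O(1)$. It is also bounded by $1$. If every cut has at least three edges, then the weights $c_e=\frac25$ give every cut weight at least $\frac65$, and Proposition~\ref{P:bounded} below applies.

Conversely, the Harish-Chandra function $\Xi$ is a tempered coefficient. It satisfies $0<\Xi=\check\Xi\le1$ and $\Xi\notin L^2$, and $\Xi(xuy)\gtrsim\Xi(u)$ for $x,y$ in a compact set. Apply \eqref{E:slice} to $\{S,V\setminus S\}$, with $h$ restricted to a compact set. The integral of $\prod_e\Xi(g_e)$ is then $\gtrsim\int_G\Xi^{|\delta S|}$, which is infinite if $|\delta S|\le2$.
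\end{proof}
\end{exmp}

\begin{exmp}
We also obtain a version of Weinberg's power counting theorem \cite{Wei} on the symmetric space $X=G/K$. Let $n=\dim X$ and let $d$ be the Riemannian distance. Put $r(x,y):=2\rho(H(x,y))$, where $H$ is the distance with values in the closed Weyl chamber and $\rho$ is the half sum of the positive roots, counted with multiplicity. Given $\alpha_e\ge0$ and $\beta_e>0$, define
\[
k_e:=d^{-\alpha_e}\ \text{ where } d\le1,\qquad k_e:=e^{-\beta_er}\ \text{ where } d>1 .
\]

\begin{prop}\label{P:power}
With $x_o$ fixed, the integral of $\prod_ek_e(x_{e^-},x_{e^+})$ over $X^{V\setminus\{o\}}$ is finite if and only if $\alpha(E[S])<n(|S|-1)$ whenever $|S|\ge2$, and $\beta(\delta S)>1$ for every cut.
\end{prop}

\begin{proof}
Regard the kernels as functions on $G$. By the formula for Haar measure in Cartan coordinates, $e^{-sr}$ is integrable exactly when $s>1$.

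Suppose the conditions hold. For small $\epsilon>0$, the weights $b_e:=\alpha_e/n+\epsilon$ satisfy \eqref{A}, and the weights $c_e:=(1-\epsilon)\beta_e$ give every cut weight greater than $1$. The function $F_e$ equal to $k_e^{1/b_e}$ where $d\le1$ and to $k_e^{1/c_e}$ elsewhere is integrable. Proposition~\ref{P:gen} below, applied to small multiples of the $F_e$, gives convergence.

Suppose that $\alpha(E[S])\ge n(|S|-1)$ with $|S|\ge2$, and take $o\in S$. Consider the region where $\max_{v\in S}d(x_v,x_o)\in(2^{-j-1},2^{-j}]$ and all other points are within distance $1$ of $x_o$. These regions are disjoint, and each $j\ge1$ contributes $\gtrsim1$. Finally, $r(xuy)=r(u)+O(1)$ for $x,y$ in a compact set. As in the previous proof, the integral is therefore $\gtrsim\int_Ge^{-\beta(\delta S)r}$ for every cut.
\end{proof}
\end{exmp}

\section{Necessity}\label{S:nec}

We prove Theorem~\ref{T:nec} in three lemmas, one for each condition. Throughout, $U$ is a compact symmetric neighborhood of the identity.

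\begin{lemma}
Inequality \eqref{E:ineq} implies \eqref{A}.
\end{lemma}

\begin{proof}
Take $o\in S$, and let $U_t\subseteq U$ be the ball of small radius $t$ about the identity for a left invariant Riemannian metric. Put $f_e=1_{U_{2t}}$ for $e\in E[S]$, and $f_e=1_{U^2}$ otherwise. The integrand equals $1$ when $g_v\in U_t$ for $v\in S$ and $g_v\in U$ for $v\notin S$. Hence $|U_t|^{|S|-1}\lesssim|U_t|^{c(E[S])}$, and we let $t\to0$.
\end{proof}

\begin{lemma}
Inequality \eqref{E:ineq} implies \eqref{B}.
\end{lemma}

\begin{proof}
Given a cut $\delta S$, put $f_e=1_{U^{m+2}}$ for $e\in\delta S$, and $f_e=1_{U^2}$ otherwise. Apply \eqref{E:slice} to $\{S,V\setminus S\}$, restricting every $h_v$ to $U$. This gives $\Lambda(f)\gtrsim|U^m|$. Since finitely many left translates of $U$ cover $U^3$, we have $|U^{m+2}|\lesssim|U^m|$. Therefore $|U^m|\lesssim|U^m|^{c(\delta S)}$. As $G$ is connected and noncompact, $|U^m|\to\infty$.
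\end{proof}

\begin{lemma}
Inequality \eqref{E:ineq} implies \eqref{C}.
\end{lemma}

\begin{proof}
Suppose that different tight cuts $\delta S$ and $\delta T$ share an edge. Replacing $S$ or $T$ by its complement, we may assume that this edge joins $V_1:=S\cap T$ to $V_3:=V\setminus(S\cup T)$. The set $V_2$ of remaining vertices is nonempty, since $S\ne T$. By \eqref{E:submod} and \eqref{B}, both $V_1$ and $V_3$ are tight. Let $\gamma>0$ be the total weight of the edges between $V_1$ and $V_3$. Then the weight between $V_1$ and $V_2$ is $1-\gamma$, and so is the weight between $V_2$ and $V_3$. Orient all of these edges from the lower index to the higher.

Let $MAN$ be a minimal parabolic subgroup, and let $a=\exp H$ with $H$ in the open positive chamber. Multiplication maps $\bar N\times MA\times N$ diffeomorphically onto an open neighborhood of the identity. For $(\bar y,z,y)$ in this product,
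\[
a^m\,\bar yzy\,a^n=(a^m\bar ya^{-m})\,z\,a^{m+n}\,(a^{-n}ya^n).
\]
The factors in parentheses stay bounded when $m,n\ge0$ and $\bar y,y$ are bounded. So if $U$ is small enough, there is a compact set $\Omega$ such that $a^mU^2a^n\subseteq\Omega a^{m+n}\Omega$ for all $m,n\ge0$. Choose a compact set $\Omega_1$ containing $U^2$, $U^2\Omega$ and $\Omega U^2$, and put
\[
A_n:=Ua^nU,\qquad A_n':=\Omega_1a^n\Omega_1,\qquad w_n:=|A_n| .
\]
Then
\begin{equation}\label{E:incl}
UA_nU\subseteq A_n',\qquad UA_mA_nU\subseteq A_{m+n}' .
\end{equation}

We need three further facts. First, $|A_n'|\lesssim w_n$, because $\Omega_1$ is covered by finitely many left translates, and by finitely many right translates, of $U$. Second, the sets $A_n$ have bounded overlap, because $\|\mathrm{Ad}(x)\|\asymp e^{n\mu}$ on $A_n$ for a fixed $\mu>0$. Third, $w_{m+n}\lesssim w_mw_n$. To see this, take a maximal set of points $x_i\in Ua^m$ for which the sets $x_iU$ are disjoint. These sets lie in $A_m$, so there are at most $w_m/|U|$ of them. By maximality the sets $x_iU^2$ cover $Ua^m$, and so the sets $x_iA_n'$ cover $A_{m+n}$.

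Now let $F:=\sum_{n=1}^{2L}w_n^{-1}1_{A_n'}$, so that $\int F\lesssim L$. Put $f_e=F^{c_e}$ if $e$ joins two different sets $V_i$, and $f_e=1_{U^2}$ otherwise. Then $\prod_e\|f_e\|_{p_e}\lesssim L^{2-\gamma}$. In \eqref{E:slice} write $(u_{V_1},u_{V_2},u_{V_3})=(1,x,xy)$ and restrict every $h_v$ to $U$. If $x\in A_m$ and $y\in A_n$ with $1\le m,n\le L$, then by \eqref{E:incl} the integrand is at least
\[
(w_mw_n)^{-(1-\gamma)}\,w_{m+n}^{-\gamma}\gtrsim(w_mw_n)^{-1}.
\]
Summing over $m$ and $n$ gives $\Lambda(f)\gtrsim L^2$, which contradicts \eqref{E:ineq} for large $L$.
\end{proof}

\section{Sufficiency}\label{S:suf}

Let $G$ be as in Theorem~\ref{T:main}. Condition \eqref{A} governs the large values of the functions, while \eqref{B} and \eqref{C} govern the small values. We prove a statement in which the two have separate exponents.

\begin{prop}\label{P:gen}
Let $b\in[0,\infty)^E$ satisfy \eqref{A}, and let $c\in(0,\infty)^E$ satisfy \eqref{B} and \eqref{C}. Put $\psi_e(s):=s^{c_e}$ for $0\le s\le1$ and $\psi_e(s):=s^{b_e}$ for $s>1$. Then
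\[
\int_{[V]}\prod_e\psi_e(F_e(g_e))\lesssim1
\]
for all Borel functions $F_e:G\to[0,\infty)$ with $\int F_e\le1$.
\end{prop}

Theorem~\ref{T:main} is the case $b=c$, $F_e=(f_e/\|f_e\|_{p_e})^{p_e}$. Most of the work concerns the small values. Let $\D$ be the set of Borel functions $F:G\to[0,1]$ with $\int F\le1$. This set is invariant under inversion and under left and right translation.

\begin{prop}\label{P:bounded}
If $c\in(0,\infty)^E$ satisfies \eqref{B} and \eqref{C}, then
\begin{equation}\label{E:bounded}
\int_{[V]}\prod_eF_e(g_e)^{c_e}\lesssim1\qquad\text{for all } F_e\in\D .
\end{equation}
\end{prop}

We begin by putting two theorems from graph theory into the form that we need. Edmonds \cite{Edm} proved that the vectors $b\ge0$ satisfying \eqref{A} are exactly the convex combinations of indicator functions of forests.

\begin{lemma}\label{L:trees}
Let $b\ge0$ satisfy \eqref{A}, and suppose that $\Gamma$ is connected or that $b(E)=|V|-1$. There is a vector $b'\ge b$, equal to $b$ in the second case, such that $\int_{[V]}\prod_eF_e(g_e)^{b_e'}\le1$ whenever $F_e\ge0$ and $\int F_e\le1$.
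\end{lemma}

\begin{proof}
Write $b$ as a convex combination of forests. In the second case they are all spanning trees. In the first case, extend each of them to a spanning tree. We obtain a convex combination $b'=\sum_T\mu_T1_T$ of spanning trees. Integrating out leaves gives $\int_{[V]}\prod_{e\in T}F_e(g_e)\le1$ for each $T$. Now apply H\"older's inequality with exponents $1/\mu_T$.
\end{proof}

For $x\ne y$, let $\lambda(x,y)$ be the least weight of a cut $\delta S$ with $x\in S$ and $y\notin S$. The splitting theorem of Lov\'asz \cite{Lov} (see also Mader \cite{Mader}) concerns graphs with unit weights in which all degrees are even. It states that the edges at any vertex $v$ can be matched in pairs in such a way that replacing each pair $vx,vy$ by an edge $xy$, and discarding loops, leaves $\lambda$ unchanged on $V\setminus\{v\}$.

We write $E_v$ for the set of edges at $v$, and $x_e$ for the other end of $e\in E_v$.

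\begin{lemma}\label{L:split}
Let $c\in(0,\infty)^E$ and $v\in V$. There are numbers $t_{ef}=t_{fe}\ge0$, for $e,f\in E_v$, with $\sum_ft_{ef}=c_e$ and with the following property. Delete $v$, and for each ordered pair $(e,f)$ with $x_e\ne x_f$ and $t_{ef}>0$, add an edge from $x_e$ to $x_f$ of weight $t_{ef}/2$. Then $\lambda$ is unchanged on $V\setminus\{v\}$.
\end{lemma}

\begin{proof}
If $c$ is rational, choose $m$ so that every $mc_e$ is an even integer. Replace each $e$ by $mc_e$ parallel copies and apply Lov\'asz's theorem. Let $mt_{ef}$ be the number of copies of $e$ that are matched with a copy of $f$. In general, approximate $c$ by rational vectors and pass to a subsequence along which the $t_{ef}$ converge. The conclusion survives in the limit, since $\lambda$ is continuous in the weights.
\end{proof}

Next we express \eqref{C} in terms of $\lambda$. This is the simplest case of the description of minimum cuts due to Dinits--Karzanov--Lomonosov \cite{DKL}, and we include the proof. Given a partition of $V$ into \emph{blocks}, the \emph{block graph} is the simple graph in which two blocks are adjacent if some edge joins them.

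\begin{lemma}\label{L:blocks}
Positive weights $c$ satisfy \eqref{B} and \eqref{C} if and only if $V$ has a partition into blocks such that
\begin{enumerate}
\item[(i)] the block graph is a tree;
\item[(ii)] $\lambda(x,y)\ge1$ for all $x\neq y$, with strict inequality if $x$ and $y$ lie in the same block.
\end{enumerate}
In that case the blocks may be chosen so that the total weight between any two adjacent blocks is exactly $1$.
\end{lemma}

\begin{proof}
Assume (i) and (ii). Then \eqref{B} holds. The edges between two adjacent blocks form a cut, and so have weight at least $1$. A tight set is a union of blocks by (ii), so a tight cut consists of the edges between exactly one pair of adjacent blocks. This gives \eqref{C}.

Conversely, assume \eqref{B} and \eqref{C}. Put two vertices in the same block if no tight set separates them. Then (ii) holds. Let $S$ be tight, and let $xy$ and $x'y'$ be edges of $\delta S$ with $x,x'\in S$. We claim that $x$ and $x'$ lie in the same block. If not, some tight set $T$ contains $x$ but not $x'$. Since $\Gamma$ is connected and $T$ is neither $S$ nor its complement, $\delta T\ne\delta S$. By \eqref{C} these cuts are disjoint, so $y\in T$ and $y'\notin T$. Thus $S\cap T\neq\emptyset$ and $S\cup T\ne V$, and \eqref{E:submod} shows that $S\cap T$ is tight. Its cut contains $xy$ but not $x'y'$, which contradicts \eqref{C}.

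The same argument applies to $y$ and $y'$. Hence each tight cut is precisely the set of edges between some two blocks. Any edge joining different blocks lies in a tight cut, so every edge of the block graph is a bridge and carries weight $1$. As the block graph is connected, it is a tree.
\end{proof}

We will use the following consequence twice. An edge inside a block lies in no tight cut. So if the weights of some of these edges are multiplied by a number sufficiently close to $1$, the tight cuts keep their weight, all other cuts still have weight greater than $1$, and (i) and (ii) remain true.

The next lemma is the only place where \eqref{E:KS} enters. It says that a convolution keeps the exponent $a$ up to an arbitrarily small loss, which may be placed on any one of the three functions involved.

\begin{lemma}\label{L:conv}
Let $\frac12\le a<1$. Let $a_1,a_2\ge a\ge a_3>0$, with $(a_1,a_2,a_3)\ne(a,a,a)$. For all $F_1,F_2\in\D$ there is $H\in\D$ such that, at every point,
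\[
F_1^{a_1}*F_2^{a_2}\le1\qquad\text{and}\qquad F_1^{a_1}*F_2^{a_2}\lesssim H^{a_3}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $F_i^{a_i}\le F_i^{1/2}$ and the Cauchy--Schwarz inequality. Since functions in $\D$ are at most $1$, it suffices to prove the second bound when $(a_1,a_2,a_3)$ is one of
\[
(a+\eta,a,a),\qquad(a,a+\eta,a),\qquad(a,a,a-\eta),
\]
with $0<\eta<1-a$. For $F_3\ge0$ with $\int F_3\le1$, put
\[
I(s_1,s_2,s_3):=\iint F_1(x)^{s_1}F_2(y)^{s_2}F_3(xy)^{s_3}\,dx\,dy .
\]
Clearly $I(1,1,0)\le1$. By \eqref{E:KS}, $I(s,\frac12,\frac12)\lesssim1$ for $\frac12<s\le1$. The same holds with $s$ in either of the other two positions, because a change of variables permutes the three functions up to inversion.

Let $\theta=2-2a\in(0,1]$ and $s=\frac12+\eta/\theta$. Apply H\"older's inequality with weight $\theta$ on one of these three bounds and weight $1-\theta$ on $I(1,1,0)$. We obtain $I(a_1,a_2,1-a_3)\lesssim1$ in each of the three cases. By duality, $\|F_1^{a_1}*F_2^{a_2}\|_{1/a_3}\le C$ for a constant $C\ge1$. Take $H:=(C^{-1}F_1^{a_1}*F_2^{a_2})^{1/a_3}$.
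\end{proof}

We now prove Proposition~\ref{P:bounded} by induction on $|V|$. It is trivial for $|V|=1$. In the next two lemmas, which together make up the inductive step, we assume that $|V|\ge2$, that $c$ satisfies \eqref{B} and \eqref{C}, and that the proposition holds for all graphs with fewer vertices.

\begin{lemma}\label{L:contract}
If $c(E[S])\ge|S|-1$ for some $S$ with $|S|\ge2$, then \eqref{E:bounded} holds.
\end{lemma}

\begin{proof}
Take a minimal such $S$. On $E[S]$, let $b\le c$ be the multiple of $c$ with total weight $|S|-1$. By minimality, $b$ satisfies \eqref{A} on the graph $(S,E[S])$. Since $F_e\le1$, Lemma~\ref{L:trees} gives
\[
\int_{[S]}\prod_{e\in E[S]}F_e(h_e)^{c_e}\le\int_{[S]}\prod_{e\in E[S]}F_e(h_e)^{b_e}\le1 .
\]
Let $\PP$ consist of $S$ and singletons, and apply \eqref{E:slice}. For fixed $h$, the functions $u\mapsto F_e(h_{e^-}^{-1}uh_{e^+})$ lie in $\D$. By the inductive hypothesis for $\Gamma/\PP$, the inner integral of the factors with $e\notin E[S]$ is therefore bounded uniformly in $h$. The display above bounds what remains.
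\end{proof}

\begin{lemma}\label{L:eliminate}
If $c(E[S])<|S|-1$ for every $S$ with $|S|\ge2$, then \eqref{E:bounded} holds.
\end{lemma}

\begin{proof}
Choose blocks as in the last sentence of Lemma~\ref{L:blocks}. If there is only one block, call it $B$. Otherwise let $B$ be a leaf of the block graph, and let $B'$ be its neighbor. In both cases
\[
\sum_{v\in B}c(E_v)=2c(E[B])+c(\delta B)\le2|B|-1 ,
\]
so there is a vertex $v\in B$ with $c(E_v)<2$. Orient the edges of $E_v$ away from $v$. Call $e\in E_v$ \emph{internal} if $x_e\in B$. If $e$ is not internal, then $x_e\in B'$.

Let $\tilde c$ be obtained from $c$ by multiplying the weights of the internal edges by $\sigma<1$, where $\sigma$ is so close to $1$ that (i) and (ii) of Lemma~\ref{L:blocks} still hold. Then $a:=\frac12\tilde c(E_v)$ lies in $[\frac12,1)$. Apply Lemma~\ref{L:split} to $\tilde c$, and for $e,f\in E_v$ set
\[
\theta_{ef}:=\frac{t_{ef}}{2a},\qquad a_e:=\frac{a\,c_e}{\tilde c_e}.
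\]
Thus $a_e>a$ if $e$ is internal, and $a_e=a$ otherwise. Moreover $\sum_{e,f}\theta_{ef}=1$ and $2a_e\sum_f\theta_{ef}=c_e$. H\"older's inequality gives
\begin{equation}\label{E:holder}
\begin{aligned}
\int_G\prod_{e\in E_v}F_e(g_e)^{c_e}\,dg_v
&=\int_G\prod_{e,f\in E_v}\big(F_e(g_e)^{a_e}F_f(g_f)^{a_f}\big)^{\theta_{ef}}\,dg_v\\
&\le\prod_{e,f\in E_v}\big[(\check F_e^{\,a_e}*F_f^{a_f})(g_{x_e}^{-1}g_{x_f})\big]^{\theta_{ef}} .
\end{aligned}
\end{equation}

Let $\Gamma'$ be the weighted graph on $V\setminus\{v\}$ given by Lemma~\ref{L:split}. Give it the same blocks, with $v$ removed and with $B$ discarded if it becomes empty. Property (ii) holds for $\Gamma'$ because $\lambda$ is unchanged. A new edge lies inside $B$, lies inside $B'$, or joins $B$ to $B'$. So the block graph of $\Gamma'$ is a subgraph of the old one. It is connected by (ii), and hence (i) holds as well.

The new edges $(e,f)$ for which neither $e$ nor $f$ is internal lie inside the block $B'$. Multiply their weights by $\sigma'<1$, with $\sigma'$ so close to $1$ that (i) and (ii) persist. By Lemma~\ref{L:blocks}, the resulting weights $c'$ on $\Gamma'$ satisfy \eqref{B} and \eqref{C}.

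We now bound each factor of \eqref{E:holder} by Lemma~\ref{L:conv}, noting that $a\theta_{ef}=t_{ef}/2$.
\begin{itemize}
\item If $x_e=x_f$, the factor is at most $1$.
\item If $x_e\ne x_f$ and $e$ or $f$ is internal, take $a_3=a$. The factor is $\lesssim H_{ef}(g_{x_e}^{-1}g_{x_f})^{t_{ef}/2}$ for some $H_{ef}\in\D$.
\item If $x_e\neq x_f$ and neither edge is internal, take $a_3=\sigma'a$. The factor is $\lesssim H_{ef}(g_{x_e}^{-1}g_{x_f})^{\sigma't_{ef}/2}$ for some $H_{ef}\in\D$.
\end{itemize}
In the last two cases the exponent is exactly the weight $c'$ of the new edge. Taking $o\neq v$ and integrating first in $g_v$, we have thus bounded the left side of \eqref{E:bounded} by a constant times an integral of the same kind for $(\Gamma',c')$. This weighted graph does not depend on the $F_e$, and the inductive hypothesis applies to it.
\end{proof}

This proves Proposition~\ref{P:bounded}. It remains to restore the large values.

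\begin{proof}[Proof of Proposition~\ref{P:gen}]
For $E_0\subseteq E$, consider the region where $F_e(g_e)>1$ precisely for $e\in E_0$. There are finitely many such regions, so it suffices to treat one. Let $\PP$ be the partition of $V$ into the connected components of $(V,E_0)$. On each component, with its edges from $E_0$, the vector $b$ satisfies \eqref{A}. Let $b'\ge b$ be the vector on $E_0$ obtained by applying Lemma~\ref{L:trees} to each component. In our region,
\[
\prod_{e\in E}\psi_e(F_e(g_e))\le\prod_{e\in E_0}F_e(g_e)^{b_e'}\prod_{e\text{ in }\Gamma/\PP}\min\{F_e(g_e),1\}^{c_e},
\]
because the omitted factors are at most $1$. Integrate the right side using \eqref{E:slice}. The first product depends only on $h$. Since $\min\{F_e,1\}\in\D$, Proposition~\ref{P:bounded} for $\Gamma/\PP$ bounds the inner integral of the second product uniformly in $h$. The outer integral of the first product is at most $1$ by Lemma~\ref{L:trees}.
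\end{proof}

\end{document}
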